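\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\din}{\delta^{in}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\val}{cap}

\title{A Constant-Factor Approximation for $k$-Connected Directed Steiner Tree on Quasi-bipartite Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-\textsc{Connected Directed Steiner Tree} problem asks for a cheapest subgraph with $k$ edge-disjoint paths from a root to each terminal in a set $X$. We give a constant-factor approximation on quasi-bipartite graphs that exclude a fixed minor. The constant depends on neither $k$ nor $|X|$, and it also bounds the integrality gap of the cut relaxation. A constant was previously known only for $k=1$, by work of Friggstad and Mousavi. For larger $k$ the best published ratio was $O(\log k\cdot\log|X|)$, even on planar graphs.

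Friggstad and Mousavi pay for an edge separately in each role that it plays. Similarly, but on the primal side, we make one copy of an edge per role and apply iterative rounding to the copies. The main step shows that, when a minor is excluded, a constant number of roles per edge suffices fractionally, at a loss of only half a unit of connectivity.
\end{abstract}

\section{Introduction}

An instance of $k$-\textsc{Connected Directed Steiner Tree} ($k$-DST) consists of a directed graph $G=(V,E)$, possibly with parallel edges, costs $c(e)\ge0$, a root $r$, terminals $X\subseteq V\setminus\{r\}$, and an integer $k\ge1$. We want a cheapest $F\subseteq E$ that contains $k$ edge-disjoint $r$--$t$ paths for every $t\in X$. Each edge can be bought only once. The nodes of $W=V\setminus(X\cup\{r\})$ are \emph{Steiner} nodes, and the instance is \emph{quasi-bipartite} if no edge joins two of them. The case $k=1$ is \textsc{Directed Steiner Tree} (DST).

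In general graphs $k$-DST is very hard to approximate. Cheriyan, Laekhanukit, Naves and Vetta \cite{CLNV} showed that it is at least as hard as \textsc{Label Cover}. Liao, Chen, Laekhanukit and Zhang \cite{LCLZ} proved hardness $\Omega(|X|/\log|X|)$ unless $\mathrm{NP}=\mathrm{ZPP}$. For $k=2$, Grandoni and Laekhanukit \cite{GL} obtained a polylogarithmic ratio in quasi-polynomial time. At the other extreme, Frank \cite{Frank} solved the problem exactly when every edge of positive cost enters a terminal.

We work with the following relaxation, where $\din(S)$ is the set of edges entering $S$.
\begin{alignat}{3}
\text{minimize:}&\quad& \sum_{e\in E}c(e)\,x_e& \tag{\textbf{Cut-LP}}\label{lp}\\
\text{subject to:}&& x(\din(S))&\ge k &\quad&\forall S\subseteq V\setminus\{r\},\ S\cap X\ne\emptyset\notag\\
&& 0\le x&\le1\notag
\end{alignat}

Quasi-bipartite instances contain \textsc{Set Cover}. For $k=1$ they have an $O(\log|X|)$-approximation \cite{HF,FKS}. For general $k$, Chan, Laekhanukit, Wei and Zhang \cite{CLWZ} obtained the ratio $O(\log k\cdot\log|X|)$ relative to \eqref{lp}, and Nutov \cite{Nutov} gave a combinatorial algorithm with the same ratio.

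Excluding a minor is known to help when $k=1$. Planar DST has an $O(\log|X|)$-approximation \cite{FM2} and integrality gap $O(\log^2|X|)$ \cite{CJKZZ}. The closest work to ours is by Friggstad and Mousavi \cite{FM}. For quasi-bipartite DST they obtained the ratio $O(h\sqrt{\log h})$ on $K_h$-minor-free graphs and $20$ on planar graphs. For $k\ge2$ we know of no published improvement on \cite{CLWZ,Nutov} for these graphs.

\subsection{Primal-Dual and Iterative Rounding Algorithms for Connectivity Problems}

Primal-dual algorithms exploit an excluded minor by contracting the growing moats and using the sparsity of the resulting graph. Demaine, Hajiaghayi and Klein \cite{DHK} did this for node-weighted Steiner problems in undirected graphs. In directed graphs, Friggstad and Mousavi \cite{FM} needed a further idea. They distinguish a \emph{killer} role and an \emph{expansion} role of an edge and collect payments for the two roles separately. The dual constraint of the edge is then violated by a factor of at most $2$.

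Such algorithms usually reach higher connectivity one unit at a time, which loses a factor that grows with $k$. The loss is $O(\log k)$ in \cite{CLWZ,Nutov}, and $O(k)$ in the extension of \cite{DHK} by Chekuri, Ene and Vakilian \cite{CEV}. Jain's iterative rounding \cite{Jain} avoids this loss in undirected graphs. It was adapted to degree-bounded directed problems without Steiner nodes by Lau, Naor, Salavatipour and Singh \cite{LNSS} and by Bansal, Khandekar and Nagarajan \cite{BKN}. With Steiner nodes it does not apply directly, as we show in Section~\ref{sec:bad}.

\subsection{Our contributions}

We remove the dependence on both $k$ and $|X|$.

\begin{theorem}\label{thm:main}
For every $k$, quasi-bipartite $k$-DST on $K_h$-minor-free graphs has a deterministic polynomial-time $2^{O(h\log h)}$-approximation algorithm. The same bound holds for the integrality gap of \eqref{lp}. In particular, both are $O(1)$ on planar graphs.
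\end{theorem}

\begin{remark}
The number $k$ is part of the input, and the exponent of the running time does not depend on $h$. Only $G-r$ has to exclude the minor. Our constants are large (the planar bound is just under $3\cdot10^{10}$), so for $k=1$ the guarantees of \cite{FM} are much better.
\end{remark}

The algorithm resembles a primal version of the idea in \cite{FM}. An edge entering a Steiner node may be useful to many sets that have no terminal in common. We split the edge into copies, each of which serves only the sets containing one particular terminal. Iterative rounding works on these copies, but it may select several copies of the same edge. We allow up to six and compensate by multiplying the requirement by six. This is the counterpart of the violated dual constraint in \cite{FM}.

The difficulty is to show that the copies can carry a fractional solution without using any edge too much. As in \cite{FM}, this comes down to counting edges in a minor. However, the sets we would like to contract may be held together only by Steiner nodes that they share. We prove a counting lemma for minimum cuts that handles this sharing. The uncrossing and token arguments follow \cite{Jain,Frank,LNSS,BKN}, and our grouping of fractional edges is in the spirit of Shmoys and Tardos \cite{ST}.

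The same algorithm gives a second guarantee, which needs no excluded minor.

\begin{theorem}\label{thm:degree}
Quasi-bipartite $k$-DST has a $(48\Delta+36)$-approximation relative to \eqref{lp} if every Steiner node has at most $\Delta\ge1$ out-neighbours.
\end{theorem}

For completeness, we also record that the standard \textsc{Set Cover} example forces some dependence on $h$.

\begin{proposition}\label{prop:lower}
For every $k$, the integrality gap of \eqref{lp} on quasi-bipartite $K_h$-minor-free graphs is $\Omega(\log h)$.
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bad} explains why iterative rounding fails on \eqref{lp}, and Section~\ref{sec:alg} describes our algorithm. Section~\ref{sec:analysis} contains three counting arguments, which are combined in Section~\ref{sec:together} to prove Theorems~\ref{thm:main} and~\ref{thm:degree}. Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}.

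\section{Preliminaries}\label{sec:prelim}

We fix a feasible quasi-bipartite instance in which, without loss of generality, no edge enters $r$. Adjacency, connectedness of node sets, and minors refer to the underlying simple undirected graph. We write $a^+=\max\{a,0\}$ and $Y+s=Y\cup\{s\}$.

A \emph{network} is a digraph that contains $r$ and $X$ and has capacities in $[0,\infty]$. We speak of \emph{arcs} in networks and \emph{edges} in $G$.

\begin{definition}[Cuts]
A \emph{cut} of a network is a node set $S$ that contains a terminal, does not contain $r$, and is entered by no arc of infinite capacity. We write $\val(S)$ for the total capacity entering $S$. The network is \emph{$\kappa$-connected} if $\val(S)\ge\kappa$ for all cuts $S$. A cut is then \emph{tight} if $\val(S)=\kappa$.
\end{definition}

Equivalently, a network is $\kappa$-connected if $r$ can send a flow of value $\kappa$ to each terminal separately.

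\begin{definition}[$X$-laminar families]
Two sets are \emph{$X$-disjoint} if they share no terminal. They \emph{cross} if they share a terminal and neither contains the other. A family of sets, each containing a terminal, is \emph{$X$-laminar} if no two of its members cross.
\end{definition}

In an $X$-laminar family, the members containing a given terminal form a chain. So the family is a forest under inclusion. The number of its minimal members equals the largest number of pairwise $X$-disjoint members.

Let $\chi(S)$ be the incidence vector of the arcs of positive capacity that enter $S$.

\begin{lemma}\label{lem:span}
In a $\kappa$-connected network, let $\cL$ be a maximal $X$-laminar family of tight cuts. Then for every tight cut $S$, the vector $\chi(S)$ lies in the span of $\{\chi(L):L\in\cL\}$.
\end{lemma}
\begin{proof}
Among all counterexamples choose $S$ crossing the fewest members of $\cL$. By maximality it crosses some $L\in\cL$. Both $S\cap L$ and $S\cup L$ are cuts. The sum $\val(S)+\val(L)$ equals $\val(S\cap L)+\val(S\cup L)$ plus the capacity of the arcs between $S\setminus L$ and $L\setminus S$. So both new cuts are tight, and $\chi(S)+\chi(L)=\chi(S\cap L)+\chi(S\cup L)$.

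A member of $\cL$ that crosses $S\cap L$ is contained in $L$. A member that crosses $S\cup L$ either contains $L$ or is $X$-disjoint from it. In each case it also crosses $S$. Since $L$ crosses neither new cut, both cross fewer members than $S$. So their vectors are in the span, and hence so is $\chi(S)$, a contradiction.
\end{proof}

We use the excluded minor through two positive integers $d$ and $q$ such that
\begin{itemize}
\item every simple minor of $G-r$ with $n$ nodes has at most $dn$ edges, and
\item $K_{q,q}$ is not a minor of $G-r$.
\end{itemize}
For planar graphs we can take $d=q=3$. For $K_h$-minor-free graphs we can take $q=h$, and $d=O(h\sqrt{\log h})$ by the following theorem.

\begin{theorem}[Kostochka \cite{Kos}, Thomason \cite{Tho}]
A simple $K_h$-minor-free graph with $n$ nodes has $O(h\sqrt{\log h})\cdot n$ edges.
\end{theorem}

We also need a standard fact about orientations.

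\begin{theorem}[Hakimi \cite{Hak}]\label{thm:orient}
Let $d$ be an integer. If every subgraph of a graph has at most $d$ times as many edges as nodes, then the graph has an orientation with all out-degrees at most $d$.
\end{theorem}

Our parameters are
\[
\Gamma=q\,(51d^2)^q,\qquad D=2\Gamma,\qquad \alpha=12D,\qquad \kappa=k-\tfrac12 .
\]

\section{Standard iterative rounding and a bad example}\label{sec:bad}

Iterative rounding needs an edge of large value in every extreme point. This fails on planar quasi-bipartite graphs already for $k=2$. Take terminals $t_1,\dots,t_m$ with $m\ge3$, and one Steiner node $s$. For each $i$ add edges $(r,t_i)$ and $(s,t_i)$ of cost $0$, and an edge $(t_i,s)$ of cost $1$. The sets $\{t_i\}$ force the free edges to have value $1$. The only remaining constraints come from the sets $\{s,t_i\}$, and they read $\sum_{j\ne i}x_{(t_j,s)}\ge1$. Adding them shows that the unique optimum gives every edge of cost $1$ the value $1/(m-1)$.

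The usual counting argument fails because an edge into $s$ enters many $X$-disjoint tight sets. Suppose, though, that we buy $(t_1,s)$. It covers all the sets $\{s,t_i\}$ that avoid $t_1$. The other edges into $s$ are then needed only for sets that contain $t_1$, and such sets form a chain in any $X$-laminar family. So the edges into $s$ have two different jobs: one edge serves the sets that avoid its tail, and the others serve the sets that contain that tail.

We can afford the first edge when the edges into $s$ have constant total value. If their total value is tiny, we instead make one copy of the first edge for each out-neighbour of $s$, and let a second linear program decide which copies to use.

\section{Our algorithm}\label{sec:alg}

Let $x$ be an optimal solution of \eqref{lp} and let $c(x)$ be its cost. Delete the edges with $x_e=0$, and then the Steiner nodes with no incoming edge. This keeps $x$ feasible.

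\medskip\noindent\textbf{Groups and leaders.}
Call an edge \emph{large} if $x_e\ge1/\alpha$. We partition the edges entering each Steiner node $s$ into \emph{groups}. Each large edge is a group by itself. The other edges are collected greedily, and a group is closed as soon as its total value reaches $1/\alpha$. All these groups are \emph{heavy} and satisfy $1/\alpha\le x(B)\le1$. The leftover edges, if there are any, form the \emph{light} group of $s$.

Let $i(s)$ be the number of heavy groups of $s$. Let $\mu(s)<1/\alpha$ be the value of its light group, or $0$ if it has none, and put $W_0=\{s\in W:\mu(s)>0\}$. The \emph{leader} $e_B$ of a group $B$ is a cheapest edge in it. Its tail is denoted $u_B$, and $u_B\in X\cup\{r\}$.

We buy the set $F_0$ consisting of the leaders of heavy groups and the large edges that enter terminals. Then
\begin{equation}\label{eq:F0}
c(F_0)\le\alpha\cdot c(x),\qquad\text{and}\qquad x_e<1/\alpha\ \text{ for all } e\notin F_0 .
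\end{equation}

\medskip\noindent\textbf{The network of copies.}
The network $R$ has the nodes of $G$, a node $B$ for every group $B$, and a \emph{port} $\pi_{st}$ for every Steiner node $s$ and out-neighbour $t$ of $s$. We call $\pi_{st}$ a port of $s$. The arcs $(s,\pi_{st})$, $(t,\pi_{st})$ and $(u_B,B)$ have infinite capacity. So a cut that contains $\pi_{st}$ contains $s$ and $t$, and a cut that contains $B$ contains $u_B$.

Every other arc is a \emph{copy} of an edge of $G$ and has the cost of that edge.
\begin{enumerate}
\item An edge $(u,t)$ with $t\in X$ has one copy. It is $(\pi_{ut},t)$ if $u\in W$, and $(u,t)$ otherwise.
\item An edge $(u,s)$ of a group $B$, other than the leader, has the one copy $(u,B)$.
\item The leader of a heavy group $B$ of $s$ has the one copy $(B,s)$.
\item The leader of a light group $B$ of $s$ has a copy $(B,\pi_{st})$ for every port of $s$.
\end{enumerate}
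Copies of edges in $F_0$ are \emph{fixed}, and the other copies are \emph{variable}. Let $\varphi(S)$ be the number of fixed copies entering $S$. Observe that all copies of an edge have the same tail, and that no variable copy has a Steiner node as an end.

\medskip\noindent\textbf{Rounding.}
We maintain a set $J$ of selected copies, a set $A$ of undecided copies, and a set $Q$ of edges $e$ that have a budget $b_e$. Let $A_e$ be the set of copies of $e$ in $A$. Algorithm~\ref{alg} repeatedly solves the following program.
\begin{alignat}{3}
\text{minimize:}&\quad&\sum_{a\in A}c(a)\,\xi_a&\tag{\textbf{Copy-LP}}\label{lp2}\\
\text{subject to:}&& 6\varphi(S)+|\din_J(S)|+\xi(\din_A(S))&\ge6k&\quad&\text{for all cuts $S$ of $R$}\notag\\
&&\xi(A_e)&\le b_e&&\text{for all }e\in Q\notag\\
&&0\le\xi&\le1\notag
\end{alignat}
Its constraints can be separated by minimum cut computations, so an optimal extreme point can be found in polynomial time.

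\begin{algorithm}[ht]
\caption{Rounding for quasi-bipartite $k$-DST}\label{alg}
\begin{algorithmic}
\STATE Solve \eqref{lp}. Form the groups, the set $F_0$, and the network $R$.
\STATE $A\gets$ all variable copies;\quad $J\gets\emptyset$;\quad $Q\gets E\setminus F_0$;\quad $b_e\gets1$ for all $e\in Q$.
\WHILE{$A\ne\emptyset$}
\STATE Find an optimal extreme point $\xi$ of \eqref{lp2}.
\IF{$\xi_a=0$ for some $a\in A$}
\STATE Remove $a$ from $A$.
\ELSIF{$\xi_a\ge1/3$ for some $a\in A$}
\STATE Move $a$ from $A$ to $J$. If $a$ is a copy of $e\in Q$, decrease $b_e$ by $\xi_a$.
\ELSE
\STATE Remove from $Q$ an edge $e$ with $|A_e|\le3$.
\ENDIF
\ENDWHILE
\RETURN $F=F_0\cup\{e\in E: e\text{ has a copy in }J\}$.
\end{algorithmic}
\end{algorithm}

\section{The analysis}\label{sec:analysis}

Most of the work goes into showing that the first instance of \eqref{lp2} has a cheap feasible solution. Section~\ref{sec:contacts} proves a sparsity bound for set families, and it is the only place where the excluded minor is used. Section~\ref{sec:roles} applies this bound to tight cuts and constructs the fractional solution. Section~\ref{sec:tokens} analyzes the rounding loop.

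\subsection{Counting contacts between Steiner nodes and a laminar family}\label{sec:contacts}

Let $\cH$ be an $X$-laminar family of subsets of $V\setminus\{r\}$. For $Y\subseteq W$, let $\cH_Y$ be the subfamily of members that contain $Y$, and let $\ell(Y)$ be the number of minimal members of $\cH_Y$. The next definition is our substitute for the members being connected and disjoint.

\begin{definition}[Cohesive families]
The family $\cH$ is \emph{cohesive} for weights $w:W\to\mathbb{R}_{>0}$ if
\begin{itemize}
\item[(C1)] every Steiner node in a member $S$ has a neighbour in $S\cap X$,
\end{itemize}
and for every $Y\subseteq W$ with $|Y|<q$ and $\ell(Y)\ge2$ there is a number $\rho>0$ such that
\begin{itemize}
\item[(C2)] $\sum_{s\in W\setminus Y}w(s)\,(\ell(Y+s)-1)^+\le4\rho\,\ell(Y)$, and
\item[(C3)] whenever $S\in\cH_Y$ and $S\cap X$ is partitioned into nonempty sets $X_1,X_2$ with no edge between them, the Steiner nodes of $S\setminus Y$ adjacent to both $X_1$ and $X_2$ have total weight at least $\rho$.
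\end{itemize}
\end{definition}

\begin{definition}[Contacts]
A \emph{contact} is a triple $(\sigma,t,S)$ with $\sigma\in W$, $S\in\cH$, and $t\in S\cap X$ adjacent to $\sigma$. A set $\cC$ of contacts is \emph{scattered} if any two of its contacts with the same $\sigma$ have $X$-disjoint sets. We write $W(\cC)$ for the set of nodes $\sigma$ that occur in $\cC$.
\end{definition}

\begin{lemma}\label{lem:count}
If $\cH$ is cohesive and $\cC$ is scattered, then $|\cC|\le\Gamma\,(|W(\cC)|+\ell(\emptyset))$.
\end{lemma}

The idea of the proof is as follows. We first contract along the Steiner nodes that are not shared. Most of the remaining pieces are then adjacent to a shared node of large weight, and we contract them into it. Sparsity bounds the contacts in the resulting minor, and we recurse to count those that were merged at the same shared node. Each level of the recursion gives the pieces one more common neighbour, so there are at most $q$ levels.

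\begin{proof}
A \emph{$(Y,\cC)$-system} is a family of disjoint connected node sets of $G$, called \emph{parts}, with two properties. First, the parts cover $X$ and avoid $\{r\}\cup Y\cup W(\cC)$. Second, each part $P$ has a designated terminal $\tau(P)\in P$ that lies in every member of $\cH_Y$ meeting $P$. A part is \emph{marked} if it contains the terminal of a contact of $\cC$. We prove the following by downward induction on $|Y|\le q$.
\begin{quote}
Let $\cC$ be scattered, with all of its sets in $\cH_Y$. Suppose there is a $(Y,\cC)$-system in which every marked part is adjacent to every node of $Y$. Then
\[
|\cC|\le q\,(51d^2)^{q-|Y|}\cdot m,\qquad\text{where } m=|W(\cC)|+\ell(Y).
\]
\end{quote}
The lemma is the case $Y=\emptyset$, with the single terminals as parts.

Two contacts with the same $\sigma$ have their terminals in different parts, since otherwise both of their sets would contain the designated terminal of that part. If $|Y|=q$, there are fewer than $q$ marked parts, because $K_{q,q}$ is not a minor. Hence $|\cC|\le q|W(\cC)|$. If $\ell(Y)\le1$, then $|\cC|\le|W(\cC)|$. So assume $|Y|<q$ and $\ell(Y)\ge2$, and let $\rho$ be as in (C2) and (C3).

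\medskip\noindent\textbf{Step 1: enlarging the parts.}
If $\tau(P)$ lies in some member of $\cH_Y$, let $M(P)$ be the smallest such member. Every member of $\cH_Y$ that meets $P$ contains $M(P)$. Apply the following operations for as long as possible.
\begin{itemize}
\item[(i)] Suppose a Steiner node $s\notin Y\cup W(\cC)$ is in no part and $\ell(Y+s)=1$. Then $\cH_{Y+s}$ is a chain, and by (C1) its smallest member contains a terminal $t$ adjacent to $s$. Add $s$ to the part of $t$.
\item[(ii)] Suppose $P$ is adjacent to another part $P'$ that meets $M(P)$. Merge the two parts and designate $\tau(P')$.
\end{itemize}
In (i), every member of $\cH_Y$ that contains $s$ contains $t$. In (ii), we have $\tau(P')\in M(P)$. So both operations preserve a $(Y,\cC)$-system, and marked parts remain adjacent to all nodes of $Y$.

\medskip\noindent\textbf{Step 2: most marked parts have a neighbour of large weight.}
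Call a marked part $P$ \emph{complete} if it contains all terminals of $M(P)$. A complete part contains all terminals of a minimal member of $\cH_Y$, so there are at most $\ell(Y)$ complete parts.

For any other marked part $P$, put $X_1=M(P)\cap X\cap P$ and $X_2=(M(P)\cap X)\setminus P$. No edge joins $X_1$ and $X_2$, since (ii) does not apply. Let $Z(P)$ be the set of Steiner nodes of $M(P)\setminus Y$ adjacent to both. By (C3), $w(Z(P))\ge\rho$.

No node of $Z(P)$ lies in a part. If it lay in $P$, then (ii) would apply to $P$ and a part meeting $X_2$. If it lay in another part, then (ii) would apply to $P$ and that part. Since (i) does not apply either, every $s\in Z(P)$ satisfies $\ell(Y+s)\ge2$ or $s\in W(\cC)$.

Call a node $s\in\bigcup_PZ(P)$ \emph{big} if $w(s)\ge\rho/(2d)$, and \emph{small} otherwise. By (C2), the small nodes have total weight at most $4\rho\ell(Y)+\rho|W(\cC)|\le4\rho m$. Also by (C2), $\sum_{s\text{ big}}(\ell(Y+s)-1)\le8d\,\ell(Y)$. So at most $8d\,\ell(Y)$ big nodes lie outside $W(\cC)$, and
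\begin{equation}\label{eq:big}
\sum_{s\text{ big}}\ell(Y+s)\le16d\,\ell(Y)+|W(\cC)|\le16dm .
\end{equation}

Consider the incomplete marked parts $P$ for which $Z(P)$ has no big node. Join each of them to the nodes of $Z(P)$. This bipartite graph is a minor of $G-r$, so by Theorem~\ref{thm:orient} we can orient it with out-degrees at most $d$. The out-neighbours of a part weigh less than $\rho/2$ in total, so its in-neighbours weigh more than $\rho/2$. Each small node is an in-neighbour of at most $d$ parts. Hence there are at most $d\cdot4\rho m/(\rho/2)=8dm$ such parts.

Call these parts and the complete parts \emph{exceptional}. For every other marked part $P$, choose a big node $s(P)\in Z(P)$.

\medskip\noindent\textbf{Step 3: contraction and recursion.}
Let $\cC_0$ be the set of contacts whose terminal is in an exceptional part. For a big node $s$, let $\cC_s$ be the set of contacts whose terminal is in a part $P$ with $s(P)=s$. These sets partition $\cC$.

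Contract each exceptional part to a node, and contract every other marked part $P$ into $s(P)$. Keep only the exceptional parts, the big nodes and the nodes of $W(\cC)$. The resulting simple minor has at most
\[
(\ell(Y)+8dm)+8d\,\ell(Y)+|W(\cC)|\le17dm
\]
nodes, and so at most $17d^2m$ edges. Each contact in $\cC_0$ gives its own edge. Each pair $(\sigma,s)$ with $\sigma\in W(\cC_s)$ and $\sigma\ne s$ gives the edge $\{\sigma,s\}$, and an edge arises from at most two such pairs. At most $|W(\cC)|$ pairs have $\sigma=s$. Therefore
\begin{equation}\label{eq:edges}
|\cC_0|+\sum_{s\text{ big}}|W(\cC_s)|\le35d^2m .
\end{equation}

If $(\sigma,t,S)\in\cC_s$ and $t\in P$, then $s\in M(P)\subseteq S$, so $S\in\cH_{Y+s}$. Since $s$ is in no part, our parts form a $(Y+s,\cC_s)$-system. The parts marked by $\cC_s$ are adjacent to every node of $Y+s$. By induction, $|\cC_s|\le\Gamma'(|W(\cC_s)|+\ell(Y+s))$ with $\Gamma'=q(51d^2)^{q-|Y|-1}\ge1$. Summing and using \eqref{eq:big} and \eqref{eq:edges} gives $|\cC|\le\Gamma'(35d^2+16d)m\le51d^2\Gamma'm$.
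\end{proof}

\subsection{Counting the roles of a light group}\label{sec:roles}

We now show that each light group needs to serve, fractionally, only $D$ of its ports. The networks in this subsection are used only in the analysis.

Obtain $y\ge x$ by raising the value of the leader of each heavy group $B$ until $y(B)=1$. The total $y$-value entering a Steiner node $s$ is then
\[
w(s):=i(s)+\mu(s)>0 .
\]

\begin{definition}[Split networks]
Let $\Sigma\subseteq W_0$, and let $z_{st}\ge0$ be given for every port $\pi_{st}$ with $s\in W_0$. The network $N(\Sigma,z)$ is obtained from $G$ with capacities $y$ as follows.
\begin{itemize}
\item Add all ports, with the infinite arcs $(s,\pi_{st})$ and $(t,\pi_{st})$. Let every edge from a Steiner node $s$ to $t$ start at $\pi_{st}$ instead.
\item For each $s\in\Sigma$ add a \emph{relay} $s'$, and let the edges of the light group of $s$ end at $s'$ instead. Add an arc $(s',\pi_{st})$ of capacity $z_{st}$ for every port of $s$.
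\end{itemize}
\end{definition}

The network $N(\emptyset,z)$ is $k$-connected, because $y\ge x$. Let $z^\Sigma$ agree with $z$ on the ports of nodes in $\Sigma$, and equal $\mu(s)$ on the ports of each $s\in W_0\setminus\Sigma$.

\begin{lemma}\label{lem:unsplit}
If $N(W_0,z)$ is $\kappa$-connected, then so is $N(\Sigma,z)$. If $N(\Sigma,z)$ is $\kappa$-connected, then so is $N(W_0,z^\Sigma)$.
\end{lemma}
\begin{proof}
Decompose a flow to a terminal into paths, and consider each $s\in W_0\setminus\Sigma$. For the first claim, send the paths through $s'$ through $s$ instead. For the second, send the paths that enter $s$ by an edge of its light group through $s'$ instead. These paths carry at most $\mu(s)$ in total.
\end{proof}

Fix $\Sigma$ and $z$. The \emph{representative} of a Steiner node $s$ is $s'$ if $s\in\Sigma$ and $i(s)=0$, and is $s$ itself otherwise. Let $\omega(s)$ be the capacity entering the representative. In every case
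\begin{equation}\label{eq:omega}
\omega(s)\ge i(s)\qquad\text{and}\qquad\omega(s)\ge w(s)/2 .
\end{equation}
The \emph{trace} $\bar S\subseteq V$ of a cut $S$ consists of its terminals and the Steiner nodes whose representatives lie in $S$. The traces of an $X$-laminar family form an $X$-laminar family.

\begin{lemma}\label{lem:cohesive}
Suppose $N(\Sigma,z)$ is $\kappa$-connected and $\cL$ is an $X$-laminar family of its tight cuts. Then $\cH=\{\bar S:S\in\cL\}$ is cohesive for $w$.
\end{lemma}
\begin{proof}
\textbf{Proof of (C1).} Suppose a Steiner node $s\in\bar S$ has no neighbour in $S\cap X$. Then $S$ contains no port of $s$, and all arcs into the representative of $s$ enter $S$. Removing the representative from $S$ leaves a cut of capacity $\kappa-\omega(s)<\kappa$, a contradiction.

\medskip\noindent\textbf{Proof of (C2).}
Fix $Y$ with $|Y|<q$ and $\ell(Y)\ge2$, and write $i(Y)=\sum_{s\in Y}i(s)$. Let $S_1,\dots,S_\nu$, with $\nu\ge1$, be pairwise $X$-disjoint tight cuts whose traces contain $Y$. Let $\nu_s$ be the number of these traces that contain $s$. An arc into a representative has its tail in $X\cup\{r\}$, so its tail lies in at most one $S_j$. Counting arc by arc,
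\[
\nu\kappa=\sum_j\val(S_j)\ \ge\ \val\Big(\bigcup_jS_j\Big)+\sum_{s\in W}(\nu_s-1)^+\omega(s).
\]
The union is a cut, and $\nu_s=\nu$ for $s\in Y$. So by \eqref{eq:omega},
\begin{equation}\label{eq:share}
\sum_{s\in W\setminus Y}(\nu_s-1)^+w(s)\le2(\nu-1)(\kappa-i(Y)).
\end{equation}

Take the forest of members of $\cL$ whose traces contain $Y$, and add an artificial root above it. This tree has $\ell(Y)$ leaves. Apply \eqref{eq:share} to the children of each internal node and add the inequalities. The terms $\nu-1$ sum to $\ell(Y)-1$. The members whose traces also contain $s$ are closed under taking ancestors, so the terms $(\nu_s-1)^+$ sum to $(\ell(Y+s)-1)^+$. Thus (C2) holds with
\[
\rho=(\kappa-i(Y))/2 .
\]
The summed inequality and $\ell(Y)\ge2$ also show that $\kappa-i(Y)\ge0$. As $i(Y)$ is an integer and $\kappa=k-\frac12$, we get $\rho\ge1/4$.

\medskip\noindent\textbf{Proof of (C3).}
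Let $S\in\cL$, and let $X_1,X_2$ be a partition of $S\cap X$ as in (C3). For $j=1,2$, let $S_j$ consist of
\begin{itemize}
\item the terminals of $X_j$,
\item the ports $\pi_{st}\in S$ with $t\in X_j$, and
\item for each $s$ with such a port, those of the nodes $s$ and $s'$ that lie in $S$.
\end{itemize}
Both sets are cuts. Define the \emph{excess} of an arc as the number of sets among $S_1,S_2$ that it enters, minus $1$ if it enters $S$.

Consider an arc whose head is a terminal or a port. The head lies in at most one $S_j$. If it lies in $S_j$ and the tail lies in $S$, then the tail lies in $S_j$ as well, by construction and because no edge joins $X_1$ and $X_2$. So the excess is not positive. The same holds for an arc into $s$ or $s'$ when $s$ is adjacent to at most one of $X_1,X_2$.

Now let $s$ be adjacent to both. An arc into $s$ or $s'$ has excess at most $1$, and these arcs have total capacity $w(s)$. A positive excess requires $S$ to contain the head of the arc and a port of $s$, and hence $s$ itself. This implies $s\in\bar S$: either the representative is $s$, or no arc enters $s$ and the head is the representative $s'$.

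Let $Z$ be the set of Steiner nodes of $\bar S$ adjacent to both $X_1$ and $X_2$. We have shown
\[
2\kappa\le\val(S_1)+\val(S_2)\le\kappa+w(Z).
\]
Since $w(Y)\le i(Y)+q/\alpha$ and $q/\alpha\le1/4\le\rho$, we conclude that $w(Z\setminus Y)\ge2\rho-q/\alpha\ge\rho$.
\end{proof}

Define the \emph{load} of $s\in W_0$ as $\sum_tz_{st}/\mu(s)$. The next lemma is the heart of the analysis. It is the reason for giving up half a unit of connectivity.

\begin{lemma}\label{lem:roles}
There is a vector $z$ such that $N(W_0,z)$ is $\kappa$-connected and every load is at most $D$.
\end{lemma}
\begin{proof}
Assume $W_0\ne\emptyset$, as otherwise there is nothing to prove. Let $K$ be the set of vectors $z$ with $0\le z_{st}\le\mu(s)$ for which $N(W_0,z)$ is $\kappa$-connected. It is a polytope, and it is nonempty by Lemma~\ref{lem:unsplit} with $\Sigma=\emptyset$. Choose $z\in K$ minimizing the maximum load $\lambda$. Subject to this, choose it so that the set $\Sigma$ of nodes of load $\lambda$ is as small as possible. Suppose for a contradiction that $\lambda>D$.

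By Lemma~\ref{lem:unsplit}, the network $N=N(\Sigma,z)$ is $\kappa$-connected. Let $\cL$ be a maximal $X$-laminar family of tight cuts of $N$, and let $\ell$ be the number of its minimal members. By Lemma~\ref{lem:cohesive}, we may apply Lemma~\ref{lem:count} to its traces. We do so twice.

\medskip\noindent\textbf{Each node of $\Sigma$ has many contacts.}
Let $s\in\Sigma$ and $z_{st}>0$. We claim that the arc $(s',\pi_{st})$ enters a tight cut of $N$. Otherwise we could decrease $z_{st}$ slightly and obtain $\tilde z$ with $N(\Sigma,\tilde z)$ still $\kappa$-connected. Then $\tilde z^\Sigma\in K$ by Lemma~\ref{lem:unsplit}. For small $\eta>0$, consider $(1-\eta)z+\eta\tilde z^\Sigma\in K$. The nodes of $\Sigma\setminus\{s\}$ still have load $\lambda$, and all other nodes have smaller load. This contradicts the choice of $z$. By Lemma~\ref{lem:span}, the arc therefore enters a member of $\cL$.

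Consider the maximal members of $\cL$ among those entered by an arc from $s'$. They are pairwise $X$-disjoint, and together they contain all ports $\pi_{st}$ with $z_{st}>0$. If $S$ is one of them, then $\val(S+s')\ge\kappa=\val(S)$, which gives $\sum_{\pi_{st}\in S}z_{st}\le\mu(s)$. So there are at least $\lambda>D$ of them. Each contains a port of $s$, and hence an out-neighbour of $s$.

Taking one contact for each $s\in\Sigma$ and each of its sets gives a scattered set of more than $D|\Sigma|$ contacts. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:first}
2\Gamma|\Sigma|<\Gamma(|\Sigma|+\ell),\qquad\text{that is,}\qquad|\Sigma|<\ell .
\end{equation}

\medskip\noindent\textbf{Each tight cut has many contacts.}
Let $S$ be a tight cut. Let $S^\circ\subseteq V$ consist of the terminals of $S$ and the Steiner nodes that have a port in $S$. Every edge of $G$ entering $S^\circ$ corresponds to an arc entering $S$, except possibly for edges in the light groups of nodes in $\Sigma$. Hence
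\[
k\le y(\din(S^\circ))\le\kappa+|\Sigma\cap S^\circ|/\alpha .
\]
So $S$ contains out-neighbours of at least $\alpha/2=12\Gamma$ nodes of $\Sigma$. The minimal members of $\cL$ are pairwise $X$-disjoint, so they give a scattered set of at least $12\Gamma\ell$ contacts with nodes of $\Sigma$. By Lemma~\ref{lem:count}, $12\Gamma\ell\le\Gamma(|\Sigma|+\ell)$. Thus $|\Sigma|\ge11\ell$, contradicting \eqref{eq:first}.
\end{proof}

We transfer this solution to the network of copies.

\begin{lemma}\label{lem:start}
The first instance of \eqref{lp2} has a feasible solution of cost at most $12(D+1)\,c(x)$.
\end{lemma}
\begin{proof}
Take $z$ from Lemma~\ref{lem:roles}. Give each copy $(B,\pi_{st})$ of a light leader the value $v=z_{st}$. Give every other variable copy the value $v=x_e$, where $e$ is its edge. We claim that every cut $S$ of $R$ satisfies
\begin{equation}\label{eq:half}
\varphi(S)+v(\din_A(S))\ge k-\tfrac12 .
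\end{equation}
Let $S'$ have the same terminals, Steiner nodes and ports as $S$, and let it contain the relay $s'$ exactly when $S$ contains the light group of $s$. Then $S'$ is a cut of $N(W_0,z)$. We check that the left side of \eqref{eq:half} is at least $\val(S')$.
\begin{itemize}
\item An arc entering $S'$ at a terminal or a port corresponds to a copy entering $S$ that contributes at least as much.
\item Let $B\in S$ be a group. Then $u_B\in S$, so the leader does not enter $S'$. Any other edge $e\in B$ that enters $S'$ has a copy of value $x_e=y_e$ entering $S$.
\item Let $B\notin S$ be a group with an edge entering $S'$. Then $B$ is heavy, and its Steiner node $s$ is in $S$. So the fixed copy $(B,s)$ enters $S$ and accounts for $y(B)=1$.
\end{itemize}
This proves \eqref{eq:half}.

Put $\xi=12v$. If $\varphi(S)<k$, then $k-\varphi(S)\ge1$, so \eqref{eq:half} gives $v(\din_A(S))\ge(k-\varphi(S))/2$. Hence $\xi$ satisfies all cut constraints. The copies of a light leader have total $\xi$-value at most $12D\mu(s)\le12D/\alpha=1$. Any other variable copy is the only copy of its edge, and has $\xi$-value at most $12/\alpha\le1$ by \eqref{eq:F0}. So the budgets and upper bounds hold too.

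Finally, a light group $B$ of $s$ satisfies $c(e_B)\mu(s)\le\sum_{e\in B}c(e)x_e$. So the copies of light leaders cost at most $D\,c(x)$ under $v$, and the other variable copies cost at most $c(x)$.
\end{proof}

\subsection{Counting the selected copies of an edge}\label{sec:tokens}

The next lemma shows that the loop can always make progress. Its proof adapts the token arguments of \cite{LNSS,BKN}.

\begin{lemma}\label{lem:token}
Let $\xi$ be an extreme point of \eqref{lp2} with $A\ne\emptyset$ and $0<\xi_a<1/3$ for all $a\in A$. Then $|A_e|\le3$ for some $e\in Q$.
\end{lemma}
\begin{proof}
Suppose $|A_e|\ge4$ for all $e\in Q$. Give capacity $6$ to the fixed copies, $1$ to the copies in $J$, $\xi_a$ to each $a\in A$, and $0$ to the removed copies. Then $R$ is $6k$-connected. By Lemma~\ref{lem:span}, there is an $X$-laminar family $\cL$ of tight cuts such that the incidence vectors of the sets $\din_A(S)$, $S\in\cL$, are linearly independent and span those of all tight cuts. Since $\xi$ is an extreme point, $|A|\le|\cL|+|Q|$. If $\cL=\emptyset$, this contradicts $|A|\ge\max\{1,4|Q|\}$. So assume $\cL\ne\emptyset$.

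Each end of a variable copy is the root, a terminal, a port or a group. For any such node, either no cut contains it, or all cuts containing it share a terminal. Thus the members of $\cL$ that contain it form a chain.

Give every $a\in A$ one token. Half of the token goes to the smallest member of $\cL$ containing the head of $a$. If $a$ is a copy of an edge $e\in Q$, the other half goes to $e$. Otherwise it goes to the smallest member containing the tail of $a$. Each $e\in Q$ collects at least two tokens. It keeps one, and passes one to the smallest member containing the common tail of its copies. Tokens with no recipient are discarded.

For each $S\in\cL$, the number $\xi(\din_A(S))$ is a positive integer. So a minimal member is entered by at least four copies in $A$, and it collects at least two tokens.

Next let $S$ have exactly one child $C$. The symmetric difference of $\din_A(S)$ and $\din_A(C)$ is nonempty, by linear independence. It is not a single copy, because $\xi(\din_A(S))-\xi(\din_A(C))$ is an integer. Every copy in it has its head or its tail in $S\setminus C$. Therefore $S$ receives either two half tokens or a whole token from an edge of $Q$.

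There are fewer members with two or more children than minimal members. It follows that $|A|>|\cL|+|Q|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:round}
The loop stops after polynomially many iterations. At the end,
\begin{itemize}
\item[(a)] $6\varphi(S)+|\din_J(S)|\ge6k$ for every cut $S$ of $R$,
\item[(b)] every edge has at most six copies in $J$, and
\item[(c)] $c(J)\le36(D+1)\,c(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
The first program is feasible by Lemma~\ref{lem:start}. By Lemma~\ref{lem:token}, each iteration shrinks $A$ or $Q$. After each iteration, the restriction of $\xi$ to the new set $A$ is feasible for the new program. When $A=\emptyset$, this gives (a).

Selecting a copy $a$ lowers the optimum by at least $c(a)/3$, and the other steps do not raise it. With Lemma~\ref{lem:start}, this gives (c).

While $e\in Q$, the budget $b_e$ stays nonnegative, and it drops by at least $1/3$ for each selected copy of $e$. So at most three copies are selected during that time. At most three more are undecided when $e$ leaves $Q$. This gives (b).
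\end{proof}

\subsection{Putting everything together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $F$ is feasible. Let $S\subseteq V\setminus\{r\}$ contain a terminal. Let $\hat S$ consist of $S$, the ports $\pi_{st}$ with $s,t\in S$, and the groups $B$ of nodes $s\in S$ with $u_B\in S$. This is a cut of $R$.

If a copy enters $\hat S$, then its edge enters $S$. We check the four kinds of copies.
\begin{enumerate}
\item If $(\pi_{ut},t)$ enters $\hat S$, then $t\in S$ and $u\notin S$. The case of a copy $(u,t)$ is immediate.
\item If $(u,B)$ enters $\hat S$, then $u\notin S$ and the Steiner node of $B$ is in $S$.
\item If $(B,s)$ enters $\hat S$, then $s\in S$, and so $u_B\notin S$.
\item If $(B,\pi_{st})$ enters $\hat S$, then again $s\in S$ and $u_B\notin S$.
\end{enumerate}
An edge of $F_0$ has exactly one copy, and it is fixed. So Lemma~\ref{lem:round}(a) and (b) give
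\[
|\din_F(S)|\ \ge\ \varphi(\hat S)+\tfrac16|\din_J(\hat S)|\ \ge\ k .
\]
By Menger's theorem, $F$ is feasible.

By \eqref{eq:F0} and Lemma~\ref{lem:round}(c),
\begin{equation}\label{eq:ratio}
c(F)\le\big(\alpha+36(D+1)\big)\,c(x)=(48D+36)\,c(x).
\end{equation}
For $K_h$-minor-free graphs, $D=2q(51d^2)^q=2^{O(h\log h)}$. For planar graphs, $d=q=3$ gives $48D+36<3\cdot10^{10}$.

The algorithm depends on $h$ only through the number $\alpha$, which has $O(h\log h)$ bits, and we may assume $h\le|V|+1$. So the running time is polynomial, with an exponent independent of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Run the algorithm with $D=\Delta$ and $\alpha=12\Delta$. Setting $z_{st}=\mu(s)$ on all ports gives loads at most $\Delta$, and $N(W_0,z)$ is $\kappa$-connected by Lemma~\ref{lem:unsplit} with $\Sigma=\emptyset$. This replaces Lemma~\ref{lem:roles}. The later arguments use only its conclusion and the relation $\alpha=12D$, so \eqref{eq:ratio} still holds.
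\end{proof}

\section{Dependence on the excluded minor}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use the usual integrality gap example for \textsc{Set Cover}. Let $h\ge4$ and $m=\lfloor\log_2h\rfloor-1$. For each nonzero $a\in\mathbb{F}_2^m$, create a Steiner node $s_a$, a terminal $t_a$, an edge $(r,s_a)$ of cost $1$, and $k-1$ free edges $(r,t_a)$. Add a free edge $(s_a,t_b)$ whenever $\langle a,b\rangle=1$. The graph has fewer than $h$ nodes, so it has no $K_h$ minor.

Give the value $2^{1-m}$ to the edges of cost $1$, and the value $1$ to the free edges. This is feasible for \eqref{lp} and costs less than $2$. Any set of fewer than $m$ vectors is orthogonal to some nonzero vector, so an integral solution costs at least $m$.
\end{proof}

\end{document}
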